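\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sst}[1]{\refstepcounter{subsection}\par\bigskip\textbf{\thesubsection. #1.}}
\newcommand{\Cp}{\mathbb{C}}
\newcommand{\gt}{\mathfrak{g}}
\newcommand{\bt}{\mathfrak{b}}
\newcommand{\nt}{\mathfrak{n}}
\newcommand{\mt}{\mathfrak{m}}
\newcommand{\at}{\mathfrak{a}}
\newcommand{\dt}{\mathfrak{d}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\pt}{\mathfrak{p}}
\newcommand{\vt}{\mathfrak{v}}
\newcommand{\zt}{\mathfrak{z}}
\newcommand{\Au}{\mathcal{A}}
\newcommand{\Bu}{\mathcal{B}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\epsi}{\epsilon}
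\newcommand{\vfi}{\varphi}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}

\title{Centrally generated primitive ideals of $U(\mt)$\\ for arbitrary ad-nilpotent ideals $\mt$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bt$ be a Borel subalgebra of a complex semisimple Lie algebra, and let $\mt$ be any ideal of $\bt$ contained in the nilradical $\nt$. We classify the centrally generated primitive ideals of $U(\mt)$ by means of a family of cascades of orthogonal roots attached to $\mt$. This extends the known classification for $\mt=\nt$, and one proof covers all root systems. We also show that a primitive ideal is centrally generated as soon as it is determined by its central character. If $\mt$ is the nilradical of a parabolic subalgebra, the ideals in question correspond to the dense orbit of the parabolic subgroup in $[\mt,\mt]^*$. In type $A$, for every $\mt$, they correspond to the coadjoint orbits of maximal dimension.

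\medskip\noindent\textbf{Keywords:} ad-nilpotent ideal, parabolic subalgebra, centrally generated primitive ideal, Dixmier map, Kostant cascade, Weyl algebra.

\noindent\textbf{AMS subject classification:} 17B35, 17B30, 17B22, 17B08.
\end{abstract}

\section{Introduction}

Let $\mt$ be a finite-dimensional complex nilpotent Lie algebra. The Dixmier map $f\mapsto J(f)$ identifies the coadjoint orbits in $\mt^*$ with the primitive ideals of the enveloping algebra $U(\mt)$. It does not say how these ideals are generated. The simplest situation is that of a \emph{centrally generated} ideal $J$, that is, an ideal generated by $J\cap Z(\mt)$, where $Z(\mt)$ is the center of $U(\mt)$. A primitive ideal in general position has this property (see, e.g., \cite{IPt}). The problem is to find all primitive ideals which have it.

This problem has been solved for the nilradical $\nt$ of a Borel subalgebra $\bt$ of a semisimple Lie algebra $\gt$. By the work of Dixmier, Joseph and Kostant, $Z(\nt)$ is a polynomial ring with one generator for each root of the Kostant cascade $\Bu$. The centrally generated primitive ideals are the ideals $J(f)$ where $f$ is supported on $\Bu$ and is nonzero at all non-simple roots of $\Bu$. This was proved by Ignatyev and Penkov in types $A$ and $C$ \cite{IP}, by Ignatyev in types $B$ and $D$ \cite{Ig}, and by Ignatyev and Shevchenko in the exceptional types \cite{IS}. These proofs go type by type, and use formulas for the generators of $Z(\nt)$ or tables of their weights.

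Here we solve the problem for every \emph{ad-nilpotent ideal}, i.e., for every ideal $\mt$ of $\bt$ contained in $\nt$. This class contains the nilradicals of all parabolic subalgebras and all terms of their lower central series. Coadjoint invariants and generic stabilizers of parabolic nilradicals were studied by Joseph \cite{Jo} and Panyushev \cite{Pa2}. Already for these algebras $Z(\mt)$ need not be a polynomial ring \cite{Pa2}, and we know of no earlier classification of their centrally generated primitive ideals.

For general $\mt$ a single cascade is not enough. Choose a root $\gamma_1$ whose root vector lies both in the center of $\mt$ and in $[\mt,\mt]$. Discard the roots of $\mt$ not orthogonal to $\gamma_1$, and repeat until the remaining algebra is abelian. We call the resulting sequence $\gamma_1,\ldots,\gamma_r$ a \emph{cascade of} $\mt$. Its \emph{weight} is the number of ordered pairs of roots of $\mt$ whose sum is one of the $\gamma_i$. The largest weight, $2s$, is attained by a part of $\Bu$, but other cascades may attain it too. To each cascade of weight $2s$ we attach a family of \emph{Kostant forms} on $\mt$ (Definition~\ref{def:Kostant}). Our main result, Theorem~\ref{thm:main}, is the equivalence of the following conditions on a primitive ideal $J$ of $U(\mt)$:
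\begin{itemize}
\item[i)] $J$ is centrally generated;
\item[ii)] no other primitive ideal has the same intersection with $Z(\mt)$;
\item[iii)] $J=J(g.f)$ for some $g\in\exp\nt$ and some Kostant form $f$;
\item[iv)] for some $z\in Z(\mt)\setminus J$, the algebra $U(\mt)[z^{-1}]$ is a Weyl algebra over its center.
\end{itemize}
The roots of the cascade and the values of $f$ on them are determined by $J$. For $\mt=\nt$, the equivalence of (i) and (iii) is the classification from \cite{IP,Ig,IS}. All Lie algebras in this paper are finite-dimensional.

To prove that Kostant forms give centrally generated ideals, we split off Heisenberg subalgebras one at a time. This method is classical (\cite{Jo}, \cite[Section 10.1]{Di}) and was applied to the present problem in \cite{Ig,IS}. In our setting the Heisenberg subalgebra need not be an ideal, its central root may be short, and no generators of $Z(\mt)$ are available. We produce central elements by a growth estimate instead. For the converse, an involution of $\mt$ replaces the explicit pairs of distinct orbits used in the earlier papers.

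Section~\ref{sect:general} treats an arbitrary $\mt$. Subsection~\ref{sst:center} collects the known facts that we use, and Subsection~\ref{sst:cascades} introduces cascades. The main theorem is proved in Subsection~\ref{sst:ideals}; its two halves rest on Propositions~\ref{prop:local} and~\ref{prop:pivot}. Section~\ref{sect:special} gives simpler forms of the answer for parabolic nilradicals (Theorem~\ref{thm:parabolic}) and in type $A$ (Theorem~\ref{thm:A}).

\section{General case}\label{sect:general}

\sst{The center of $U(\mt)$}\label{sst:center}
Let $\gt$ be a complex semisimple Lie algebra with adjoint group $G$. Fix a Borel subgroup $B$ with unipotent radical $N$ and maximal torus $T$. Let $\bt$ and $\nt$ be the Lie algebras of $B$ and $N$. We write $\Phi\supset\Phi^+\supset\Delta$ for the sets of all, positive and simple roots, $e_\alpha$ for root vectors, and $\hgt\alpha$ for the height of a root $\alpha$.

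Let $\mt\subseteq\nt$ be an ideal of $\bt$, and put $M=\exp\mt\subseteq N$. Then $\mt$ has a basis $e_\alpha$, $\alpha\in\Psi$, for a subset $\Psi\subseteq\Phi^+$. The dual basis of $\mt^*$ is denoted by $e_\alpha^*$. The center $\zt(\mt)$ and the derived algebra $[\mt,\mt]$ are again ideals of $\bt$.

For $f\in\mt^*$, let $\mt^f$ be the kernel of the skew form $f([\cdot,\cdot])$. It is the Lie algebra of the stabilizer of $f$ in $M$, and the rank of the skew form is $\dim M.f$. Let $2s=2s(\mt)$ be the maximum of these dimensions. The forms attaining it are called \emph{regular}; they make up a dense open set. A \emph{character} is a form vanishing on $[\mt,\mt]$. We regard the symmetric algebra $S(\mt)$ as the ring of polynomial functions on $\mt^*$ and put $Y(\mt)=S(\mt)^M$.

We denote by $\Au_s$ the Weyl algebra on generators $p_i$, $q_i$, $1\le i\le s$, with $[p_i,q_j]=\delta_{ij}$ and $[p_i,p_j]=[q_i,q_j]=0$. It is simple, its center is $\Cp$, and its derivations are inner \cite[Section 4.6]{Di}. We use four standard facts, valid for every nilpotent Lie algebra.

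\begin{itemize}
\item[(A)] Let $\vt$ be a polarization at $f$, i.e., a subalgebra which is a maximal isotropic subspace for $f([\cdot,\cdot])$. The annihilator $J(f)$ of the module induced from $f|_{\vt}$ does not depend on $\vt$. The map $f\mapsto J(f)$ commutes with automorphisms of $\mt$ and induces a bijection from $\mt^*/M$ onto the set of primitive ideals. All primitive ideals are maximal \cite[6.2.4, 4.7.4]{Di}.
\item[(B)] Symmetrization is an algebra isomorphism $\sigma\colon Y(\mt)\to Z(\mt)$. Writing $z(f)=\sigma^{-1}(z)(f)$ for $z\in Z(\mt)$, one has $z-z(f)\in J(f)$ \cite[4.8.12, 6.6.9 (c)]{Di}.
\item[(C)] If $f$ is regular, then $\mt^f$ is abelian \cite[1.11.7]{Di}.
\item[(D)] Let $K$ be the fraction field of $Z(\mt)$. The $K$-algebra $U(\mt)\otimes_{Z(\mt)}K$ is isomorphic to $\Au_s\otimes K$, where $s=s(\mt)$ (\cite{GK}, \cite{NG}, \cite[Section 4.7]{Di}).
\end{itemize}

The next lemma will be our source of central elements. Its proof is a growth argument in the manner of \cite{GK}.

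\begin{lemma}\label{lem:commutant}
Let $a_i,b_i\in U(\mt)\otimes_{Z(\mt)}K$, $1\le i\le s$, satisfy $[a_i,a_j]=[b_i,b_j]=0$ and $[a_i,b_j]=\delta_{ij}c_i$, where each $c_i$ is nonzero and commutes with all $a_j$, $b_j$. Then every element $y$ of this algebra commuting with all $a_i$, $b_i$ lies in $K$.
\end{lemma}

\begin{proof}
By (D), we work in the domain $\Au_s\otimes K$, filtered by the total degree in $p_i$, $q_i$. Suppose that $y\notin K$. Then $y$ has positive degree, so its powers are linearly independent over $K$.

We claim that the monomials $y^ka^Ib^{I'}$, where $I$, $I'$ are multi-indices, are also independent. Consider a nontrivial relation $\sum F_{I,I'}(y)a^Ib^{I'}=0$, and choose $(I,I')$ of greatest total degree with $F_{I,I'}\ne0$. On such expressions, $\ad a_i$ acts as $c_i\,\partial/\partial b_i$ and $\ad b_i$ acts as $-c_i\,\partial/\partial a_i$. Applying $(\ad b)^I(\ad a)^{I'}$ gives $F_{I,I'}(y)c^{I+I'}=0$, which is impossible in a domain.

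Thus the dimension over $K$ of the $n$th term of the filtration grows at least like $n^{2s+1}$. But this dimension is $O(n^{2s})$, a contradiction.
\end{proof}

We also recall what is known for $\mt=\nt$. The \emph{Kostant cascade} $\Bu\subseteq\Phi^+$ is defined recursively. It consists of the highest root $\theta$ of an irreducible component of $\Phi$ and of the Kostant cascade of $\Phi\cap\theta^\perp$. It is strongly orthogonal: the sum and the difference of two of its roots are never roots. The following facts (\cite{Ko1,Ko2}; see also \cite[Section 2]{IS}) are needed only in the proof of Theorem~\ref{thm:parabolic}.

\begin{itemize}
\item[(E)] The algebra $Y(\nt)$ is freely generated by $T$-weight vectors $\xi_\beta$, $\beta\in\Bu$, and its weight spaces have dimension at most one. The forms $\sum_{\beta\in\Bu}t_\beta e_\beta^*$ with all $t_\beta\neq0$ lie in a dense $B$-orbit of $\nt^*$. The value of $\xi_\beta$ at such a form is a monomial in the coordinates, and this monomial contains $t_\beta$.
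\end{itemize}

\sst{Cascades and Kostant forms}\label{sst:cascades}
For $\gamma\in\Psi$, put $H(\gamma)=\{\delta\in\Psi\mid\gamma-\delta\in\Psi\}$.

\begin{definition}
A root $\gamma$ of a subset $X\subseteq\Phi^+$ is a \emph{pivot} of $X$ if it is a sum of two roots from $X$ and $\gamma+\alpha\notin\Phi$ for all $\alpha\in X$. Given roots $\gamma_1,\ldots,\gamma_r$, let $\Psi^{(k)}$ be the set of roots from $\Psi$ orthogonal to $\gamma_1,\ldots,\gamma_k$, so that $\Psi^{(0)}=\Psi$. The sequence $\Cu=(\gamma_1,\ldots,\gamma_r)$ is a \emph{cascade of} $\mt$ if each $\gamma_k$ is a pivot of $\Psi^{(k-1)}$ and $\Psi^{(r)}$ has no pivots. The \emph{weight} of $\Cu$ is
$$w(\Cu)=|H(\gamma_1)|+\ldots+|H(\gamma_r)|.$$
A form $f\in\mt^*$ is \emph{attached to} $\Cu$ if $f(e_\gamma)\ne0$ for $\gamma\in\Cu$ and $f(e_\alpha)=0$ for $\alpha\notin\Cu\cup\Psi^{(r)}$.
\end{definition}

The pivots of $\Psi$, which we also call the pivots of $\mt$, are the roots of $\zt(\mt)\cap[\mt,\mt]$. If $\mt$ is abelian, its only cascade is the empty one. Otherwise $[\mt,\mt]$ is a nonzero ideal of $\bt$, so it contains $e_\theta$ for the highest root $\theta$ of some component of $\Phi$, and this $\theta$ is a pivot.

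Fix a pivot $\gamma$ of $\mt$. Put $\deg\alpha=2(\alpha,\gamma)/(\gamma,\gamma)$. Let $\gt=\bigoplus\gt_i$ be the corresponding grading, and $\mt_i=\mt\cap\gt_i$. The roots $\alpha$ for which $e_\alpha$ commutes with $e_\gamma$ and $e_{-\gamma}$ form a closed subsystem $\Phi_\gamma\subseteq\Phi\cap\gamma^\perp$. Let $\gt(\gamma)$ be the semisimple subalgebra with this root system, and take $\Phi_\gamma\cap\Phi^+$ as its positive roots.

\begin{lemma}\label{lem:structure}
With this notation, the following hold.
\begin{itemize}
\item[\textup{i)}] $\mt=\mt_0\oplus\mt_1\oplus\mt_2$, and $\gt_i=0$ for $i>2$. All roots from $H(\gamma)$ have degree $1$.
\item[\textup{ii)}] $\mt_0$ is an ad-nilpotent ideal of the Borel subalgebra of $\gt(\gamma)$.
\item[\textup{iii)}] If $\gamma=\delta+\eta$ with $\delta,\eta\in\Phi$ and $\delta\notin\Psi$, then $\eta\in\Psi$ and $[\mt,e_\eta]\subseteq[\nt,e_\gamma]\subseteq\zt(\mt)$.
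\item[\textup{iv)}] $\mt_2=\gt_2$, $[\mt,\mt_2]\subseteq\zt(\mt)$, and $\dim\gt_1=2\dim\mt_1-|H(\gamma)|$.
\end{itemize}
\end{lemma}

\begin{proof}
i), ii) Let $\alpha\in\Psi$. Since $\alpha+\gamma$ is not a root, $\alpha$ is the top of its $\gamma$-string. Hence $\deg\alpha\ge0$, with equality exactly when $\alpha\in\Phi_\gamma$. This proves (ii). If $\delta\in H(\gamma)$, then neither $\delta$ nor $\gamma-\delta$ lies in $\Phi_\gamma$. Their degrees are positive and add up to $2$, so both equal $1$.

Degrees greater than $2$ occur only when $\gamma$ is a short root of a component of type $G_2$. In that case the sum of $\gamma$ and any root of degree $1$ is a root. As $H(\gamma)\ne\varnothing$, such a $\gamma$ cannot be a pivot.

iii) Let $\mt^\perp$ be the orthogonal complement of $\mt$ in $\gt$ for the Killing form. From $[\mt,\bt]\subseteq\mt$ we get $[\mt^\perp,\mt]\subseteq\bt^\perp=\nt$. Hence $[\mt^\perp,[\mt,\mt]]\subseteq[\nt,\mt]\subseteq\mt$. Now $e_{-\delta}\in\mt^\perp$, and $e_\eta$ is proportional to $[e_{-\delta},e_\gamma]\neq0$, so $\eta\in\Psi$. For $x\in\mt$ we have $[x,[e_{-\delta},e_\gamma]]=[[x,e_{-\delta}],e_\gamma]\in[\nt,e_\gamma]$.

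iv) Let $\eta\ne\gamma$ be a root of degree $2$. Then $\delta=\gamma-\eta$ is a root of degree $0$ outside $\Phi_\gamma$, so $\delta\notin\Psi$, and (iii) gives the first two claims. The roots of degree $1$ split into pairs $\{\delta,\gamma-\delta\}$. By (iii), every pair meets $\Psi$. Exactly $|H(\gamma)|/2$ pairs are contained in $\Psi$, and the formula follows.
\end{proof}

In particular, every cascade is strongly orthogonal. Since degrees on $\Psi$ are nonnegative, for a root $\beta$ of $\mt_0$ the set $H(\beta)$ is the same for $\mt$ and for $\mt_0$. The cascades of $\mt$ starting with $\gamma$ are the sequences $(\gamma,\Cu_0)$, where $\Cu_0$ is a cascade of $\mt_0$, and $w(\gamma,\Cu_0)=|H(\gamma)|+w(\Cu_0)$.

We extend forms on $\mt_0$ to $\mt$ by zero on $\mt_+=\mt_1\oplus\mt_2$. The connected subgroup of $G$ with Lie algebra $\gt(\gamma)$ preserves the grading and fixes $e_{-\gamma}$. Those of its elements which normalize $\mt$ therefore fix $e_\gamma^*$, and for such an element $g$ we have
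\begin{equation}\label{eq:equivariance}
g.(ce_\gamma^*+f_0)=ce_\gamma^*+g.f_0,\qquad c\in\Cp,\ f_0\in\mt_0^*.
\end{equation}
Let $\at\subseteq\mt_1$ be the span of the $e_\eta$, where $\eta\in\Psi\setminus H(\gamma)$ has degree $1$. This is the kernel of the skew form $e_\gamma^*([\cdot,\cdot])$ on $\mt_1$.

\begin{lemma}\label{lem:forms}
Let $\gamma$ be a pivot and $c\ne0$.
\begin{itemize}
\item[\textup{i)}] Let $f=ce_\gamma^*+f_0$ with $f_0\in\mt_0^*$, and put $M_0=\exp\mt_0$. Then
$$\mt^f=\mt_0^{f_0}\oplus\at\oplus\mt_2,\qquad\dim M.f=|H(\gamma)|+\dim M_0.f_0.$$
In particular, if $f$ is regular, then so is $f_0$.
\item[\textup{ii)}] If $f\in\mt^*$ satisfies $f(e_\gamma)=c$ and $f([\nt,e_\gamma])=0$, then $N.f$ contains a form $ce_\gamma^*+f_0$ with $f_0\in\mt_0^*$.
\end{itemize}
\end{lemma}

\begin{proof}
i) If $f([e_\alpha,e_\eta])\ne0$, then either $\alpha$ and $\eta$ both have degree $0$, or $\alpha+\eta=\gamma$. So the skew form of $f$ is an orthogonal sum of three forms: the skew form of $f_0$, a nondegenerate form on the span of $e_\delta$, $\delta\in H(\gamma)$, and the zero form on $\at\oplus\mt_2$.

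ii) Call $\delta\in\Psi\setminus\{\gamma\}$ \emph{bad} if $\deg\delta>0$ and $f(e_\delta)\ne0$. For a bad $\delta$, the difference $\gamma-\delta$ is a root. It is positive because $f([\nt,e_\gamma])=0$, so $\hgt\delta<\hgt\gamma$.

Take a bad root $\delta$ of greatest height and put $\mu=\gamma-\delta$. Then $\deg\mu\ge0$. Let $\eta\in\Psi$ satisfy $\deg\eta>0$ and $\hgt\eta\ge\hgt\delta$. For $k\ge1$, the vector $\eta+k\mu$ is not a bad root, and it equals $\gamma$ only if $\eta=\delta$ and $k=1$. Thus $\exp(te_\mu)$ changes $f(e_\delta)$ by a nonzero constant times $t$, and does not change $f(e_\eta)$ for any other such $\eta$, including $\eta=\gamma$. For a suitable $t$, the root $\delta$ ceases to be bad, and all new bad roots have smaller height. After finitely many such steps no bad roots remain.
\end{proof}

Put $\Bu(\mt)=\{\beta\in\Bu\mid e_\beta\in[\mt,\mt]\}$. For parabolic nilradicals, the second assertion below is a form of the known index formula, see \cite{Jo,Pa2}.

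\begin{proposition}\label{prop:dimension}
If $f$ is attached to a cascade $\Cu$, then $\dim M.f=w(\Cu)$. The set $\Bu(\mt)$, suitably ordered, is a cascade of weight $2s(\mt)$.
\end{proposition}

\begin{proof}
The first assertion follows by induction from Lemma~\ref{lem:forms} (i). The second is clear for abelian $\mt$. Otherwise, take as a pivot the highest root $\theta$ of a suitable component. Then $\Phi_\theta=\Phi\cap\theta^\perp$ has Kostant cascade $\Bu\setminus\{\theta\}$, and $[\mt_0,\mt_0]=[\mt,\mt]\cap\mt_0$. Hence $\Bu(\mt)=\{\theta\}\cup\Bu(\mt_0)$. By induction, this is a cascade of weight $|H(\theta)|+2s(\mt_0)$.

This weight is at most $2s(\mt)$ by the first assertion. On the other hand, there is a regular $f$ with $f(e_\theta)\ne0$. Since $[\nt,e_\theta]=0$, Lemma~\ref{lem:forms} gives $2s(\mt)=\dim M.f\le|H(\theta)|+2s(\mt_0)$.
\end{proof}

\begin{definition}\label{def:Kostant}
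A \emph{Kostant form} on $\mt$ is a form attached to a cascade $\Cu$ of $\mt$ such that
$$w(\Cu)=\sum\nolimits_{\beta\in\Bu(\mt)}|H(\beta)|.$$
\end{definition}

The condition on $\Cu$ involves only the root system. By Proposition~\ref{prop:dimension}, a form attached to a cascade is a Kostant form if and only if it is regular.

\begin{example}\label{ex:cascades}
i) For $\mt=\nt$, the pivots are the highest roots of the components of rank at least $2$. Every cascade is an ordering of $\Bu\setminus\Delta$, and $\Psi^{(r)}=\Bu\cap\Delta$. So our Kostant forms on $\nt$ are exactly those of \cite{IP,Ig,IS}.

ii) Let $\gt=\mathfrak{sl}_5(\Cp)$, write $ij$ for $\epsi_i-\epsi_j$, and let $\Psi=\Phi^+\setminus\{12,23\}$. There are two cascades, $(15)$ and $(25,14)$, and both have weight $4$. Thus $e_{25}^*+e_{14}^*$ is a Kostant form. It vanishes on $[\mt,[\mt,\mt]]=\Cp e_{15}$, so no automorphism of $\mt$ takes it to a form attached to $\Bu(\mt)=\{15\}$. If we also remove $34$ from $\Psi$, the cascades become $(15)$ and $(25)$, of weights $4$ and $2$, and only the first gives Kostant forms.

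iii) Let $\Phi=C_3$ and $\Psi=\Phi^+\setminus\{\epsi_1-\epsi_2,\,2\epsi_3\}$. Both $(2\epsi_1,2\epsi_2)$ and $(\epsi_1+\epsi_2)$ are cascades of maximal weight $4$. So short pivots do occur.
\end{example}

\sst{Centrally generated ideals of $U(\mt)$}\label{sst:ideals}
We begin with the known result, which combines \cite[Theorem 3.1]{IP}, \cite[Theorem 2.4]{Ig} and \cite[Theorem 5.2]{IS}. It is not used in our proofs.

\begin{theorem}\label{thm:known}
For a primitive ideal $J$ of $U(\nt)$, the following three properties are equivalent: $J$ is centrally generated; $\sigma(\xi_\beta)\notin J$ for all $\beta\in\Bu\setminus\Delta$; $J=J(f)$ for a Kostant form $f$ on $\nt$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\gt$ be any complex semisimple Lie algebra, let $\mt\subseteq\nt$ be any ideal of $\bt$, and put $s=s(\mt)$. For a primitive ideal $J$ of $U(\mt)$, the following are equivalent:
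\begin{itemize}
\item[\textup{i)}] $J$ is centrally generated;
\item[\textup{ii)}] $J$ is the only primitive ideal $J'$ with $J'\cap Z(\mt)=J\cap Z(\mt)$;
\item[\textup{iii)}] $J=J(g.f)$ for some $g\in N$ and some Kostant form $f$ on $\mt$;
\item[\textup{iv)}] there exists $z\in Z(\mt)\setminus J$ such that $U(\mt)[z^{-1}]\cong\Au_s\otimes Z(\mt)[z^{-1}]$ as $Z(\mt)[z^{-1}]$-algebras.
\end{itemize}
In \textup{(iii)}, the restriction of $f$ to $[\mt,\mt]$ is uniquely determined by $J$.
\end{theorem}

Note that $\Psi^{(r)}$ contains no roots of $[\mt,\mt]$, because $[\mt,\mt]\cap\mt_0=[\mt_0,\mt_0]$ at each step. So the restriction to $[\mt,\mt]$ of a form $f$ attached to $\Cu$ is $\sum_{\gamma\in\Cu}f(e_\gamma)e_\gamma^*$.

We first establish a local version of (iv). For $f\in\mt^*$, let $Z_f$ and $U_f$ be the localizations of $Z(\mt)$ and $U(\mt)$ at the set of all $z\in Z(\mt)$ with $z(f)\ne0$. Then $Z_f$ is a local ring, it is the center of $U_f$, and $U_f\subseteq U(\mt)\otimes_{Z(\mt)}K$.

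\begin{proposition}\label{prop:local}
If $f$ is a Kostant form, then $U_f\cong\Au_s\otimes Z_f$ as $Z_f$-algebras.
\end{proposition}

\begin{proof}
We use induction on the length of the cascade. If it is empty, then $\mt$ is abelian and there is nothing to prove. Otherwise $f=ce_\gamma^*+f_0$, where $\gamma$ is a pivot and $f_0$ is attached to a cascade of $\mt_0$. Put $2d=|H(\gamma)|$. By Lemma~\ref{lem:forms} (i), $f_0$ is regular. Hence it is a Kostant form on $\mt_0$, and $s=d+s(\mt_0)$.

\smallskip\emph{Step 1: $\mt_2$ is central in $\mt$.} For degree reasons, it suffices to show that $[e_\alpha,\mt_2]=0$ for each root $\alpha$ of $\mt_0$. If $e_\alpha$ is central in $\mt_0$, then $e_\alpha$ and $\mt_2$ lie in $\mt^f$, which is abelian by (C).

Otherwise $\alpha+\alpha'$ is a root for some root $\alpha'$ of $\mt_0$. By Lemma~\ref{lem:structure} (iv) and the Jacobi identity, $[\mt_0,\mt_0]$ commutes with $\mt_2=\gt_2$. So the centralizer of $\gt_2$ in $\gt_0$ contains $e_{\alpha+\alpha'}$. This centralizer is an ideal of $\gt_0$. Hence it contains $[e_{-\alpha'},e_{\alpha+\alpha'}]$, a nonzero multiple of $e_\alpha$.

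\smallskip\emph{Step 2: a symplectic module.} Let $R\subseteq Z_f$ be the local ring of $S(\mt_2)$ at the point $f|_{\mt_2}$. The space $\mt_0\oplus\gt_1\oplus\gt_2$ is a Lie algebra containing $\mt$, and $\gt_2=\mt_2$ is central in it. Let $\widehat U$ be its enveloping algebra tensored with $R$ over $S(\mt_2)$. The subalgebra $R\,U(\mt)$ of $\widehat U$ is also a subalgebra of $U_f$.

Consider the free $R$-submodules
$$E_H=\sum\nolimits_{\delta\in H(\gamma)}Re_\delta\ \subseteq\ E'=R\,\mt_1\ \subseteq\ E=R\,\gt_1$$
of $\widehat U$. The commutator $\omega(u,v)=[u,v]$ is an $R$-valued skew form on $E$. Modulo the maximal ideal of $R$ it becomes $ce_\gamma^*([\cdot,\cdot])$. So $\omega$ is unimodular on $E$ and on $E_H$. Therefore
$$E=E_H\oplus E_H^\perp,\qquad E'=E_H\oplus L,\quad\text{where }L=E'\cap E_H^\perp.$$

We claim that $L$ is isotropic. For $\lambda\in\mt_2^*$, consider the form on $\mt$ equal to $f_0$, $0$, $\lambda$ on $\mt_0$, $\mt_1$, $\mt_2$ respectively. These three subspaces are pairwise orthogonal for its skew form. The rank of this skew form is thus $2s(\mt_0)$ plus the rank of $\lambda([\cdot,\cdot])$ on $\mt_1$. Since the total is at most $2s$, the latter rank is at most $2d$ for every $\lambda$. Hence $\omega|_{E'}$ has rank at most $2d$ over the fraction field of $R$. As $E_H$ already has rank $2d$, we get $\omega|_L=0$.

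The module $E_H^\perp/L\cong E/E'$ is free. By Lemma~\ref{lem:structure} (iv), the rank of $E_H^\perp$ is $2(\dim\mt_1-2d)$, which is twice the rank of $L$. So $L$ is a Lagrangian direct summand of $E_H^\perp$, and we can choose a Lagrangian complement $L'$:
$$E=E_H\oplus L\oplus L',\qquad L=(E')^\perp.$$
For $x\in\mt_0$, the operator $A_x=\ad x|_E$ belongs to $\mathfrak{sp}(E)$ by Step 1. It preserves $E'$, and hence $L$.

\smallskip\emph{Step 3: a homomorphism $\vfi\colon U(\mt_0)\to U_f$.} For $u,v,w\in E$, put $u\circ v=(uv+vu)/2$. Then
$$[u\circ v,w]=\omega(v,w)u+\omega(u,w)v.$$
This formula gives the usual identification of $S^2_R(E)$ with $\mathfrak{sp}(E)$. Thus for each $A\in\mathfrak{sp}(E)$ there is a unique $R$-linear combination $Q(A)$ of the elements $u\circ v$ with $[Q(A),w]=Aw$ for all $w\in E$. The map $Q$ is a homomorphism of Lie algebras.

For $x\in\mt_0$, let $A'_x\in\mathfrak{sp}(E)$ be the operator which is zero on $E_H$, equals $A_x$ on $L$, and acts on $L'\cong L^*$ by the dual representation. The map $x\mapsto A'_x$ is a Lie algebra homomorphism. The elements $\widetilde x=x-Q(A_x)$ commute with $E$, and hence with the image of $Q$. Expanding $[x,y]=[\widetilde x+Q(A_x),\widetilde y+Q(A_y)]$ shows that $x\mapsto\widetilde x$ is a homomorphism too. Consequently, so is
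$$\vfi(x)=\widetilde x+Q(A'_x)=x-\psi(x),\qquad\text{where }\psi(x)=Q(A_x-A'_x).$$

The operator $A_x-A'_x$ kills $L$, so the corresponding element of $S^2_R(E)$ involves no basis vectors of $L'$. Therefore $\psi(x)$ is a combination of elements $u\circ v$ with $u,v\in E'$, and $\vfi(x)\in R\,U(\mt)\subseteq U_f$. We obtain an algebra homomorphism $\vfi\colon U(\mt_0)\to U_f$ such that, for $x\in\mt_0$,
\begin{equation}\label{eq:phi}
[\vfi(x),E_H]=0,\qquad[\vfi(x),u]=A_xu\quad\text{for }u\in L.
\end{equation}

\smallskip\emph{Step 4: central characters.} The algebra $\mt_0$ acts on the symplectic space $\mt_1/\at$ by nilpotent operators preserving the form. By Engel's theorem, it preserves a Lagrangian subspace $\lf/\at$. Let $\vt_0$ be a polarization of $\mt_0$ at $f_0$. Then $\vt_0\oplus\lf\oplus\mt_2$ is a subalgebra of $\mt$. By the orthogonal decomposition in the proof of Lemma~\ref{lem:forms} (i), it is a polarization at $f$. Let $V$ be the corresponding induced module, with canonical generator $v$. By (A) and (B), $V$ is a $U_f$-module on which $Z_f$ acts through its residue field.

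The space $\at\oplus\ker(f|_{\mt_2})$ is an ideal of $\mt$ killing $v$, so it kills $V$. The module $L$ also kills $V$, because modulo the maximal ideal of $R$ it is contained in $\at$. Since $A'_xE'\subseteq L$, the element $\psi(x)$ acts on $V$ as the symmetrized quadratic expression in $\mt_1/\at$ which corresponds to the action of $x$ on $\mt_1/\at$.

Choose a basis $u_1,\ldots,u_d$ of $\lf/\at$ in which $x$ is strictly triangular, and complete it to a symplectic basis by $u'_1,\ldots,u'_d$. The quadratic expression is then a combination of the products $u_iu_j$ and of the products $u'_iu_j$ with $i\ne j$. All of them kill $v$. So $\vfi(x)v=f_0(x)v$ for $x\in\vt_0$, and $\vfi(U(\mt_0))v$ is a quotient of the $\mt_0$-module induced from $f_0|_{\vt_0}$. Applying (A) and (B) to $\mt_0$, we obtain
\begin{equation}\label{eq:character}
\vfi(z)v=z(f_0)v\qquad\text{for all }z\in Z(\mt_0).
\end{equation}

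\smallskip\emph{Step 5: Weyl generators.} Let $p_i$, $q_i$, $1\le i\le d$, be a symplectic basis of $E_H$ over the local ring $R$. By induction, $U(\mt_0)_{f_0}$ is generated over its center by elements $p'_j$, $q'_j$, $d<j\le s$, satisfying the Weyl relations. Let $z_0\in Z(\mt_0)$ be a common denominator of these elements, with $z_0(f_0)\ne0$.

By \eqref{eq:character}, $\vfi(z_0)\ne0$. In view of \eqref{eq:phi}, the $s$ pairs $(p_i,q_i)$ and $(\vfi(z_0p'_j),\vfi(z_0q'_j))$ satisfy the hypotheses of Lemma~\ref{lem:commutant}, with commutators $1$ and $\vfi(z_0)^2$. They commute with $\vfi(Z(\mt_0))$. Hence $\vfi(Z(\mt_0))\subseteq K\cap U_f=Z_f$. By \eqref{eq:character} again, $\vfi(z)$ is a unit of $Z_f$ whenever $z(f_0)\ne0$. So $\vfi$ extends to $U(\mt_0)_{f_0}$ and maps its center into $Z_f$.

Put $p_j=\vfi(p'_j)$ and $q_j=\vfi(q'_j)$ for $d<j\le s$. The elements $p_i$, $q_i$, $1\le i\le s$, satisfy the Weyl relations and define a homomorphism $\Au_s\otimes Z_f\to U_f$. It is injective, because $\Au_s$ is simple with center $\Cp$, so that every ideal of $\Au_s\otimes Z_f$ is generated by its intersection with $Z_f$. Its image $D$ is the subalgebra generated by $Z_f$, $E_H$ and $\vfi(\mt_0)$.

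\smallskip\emph{Step 6: $D=U_f$.} We first show that
\begin{equation}\label{eq:normalizer}
y\in U_f,\quad[y,D]\subseteq D\quad\Longrightarrow\quad y\in D.
\end{equation}
Expand the derivation $\ad y\colon\Au_s\to\Au_s\otimes Z_f$ in a $\Cp$-basis of $Z_f$. Only finitely many components are nonzero, and each is an inner derivation of $\Au_s$. So there is $y'\in D$ such that $y-y'$ commutes with all $p_i$, $q_i$. By Lemma~\ref{lem:commutant}, $y-y'\in Z_f$, which proves \eqref{eq:normalizer}.

Put $L_0=0$ and $L_{k+1}=\{u\in L\mid A_xu\in L_k\text{ for all }x\in\mt_0\}$. As $\mt_0$ acts nilpotently on $E$, we have $L_k=L$ for large $k$. If $L_k\subseteq D$, then \eqref{eq:phi} gives $[L_{k+1},D]\subseteq D$, and \eqref{eq:normalizer} gives $L_{k+1}\subseteq D$. Hence $D$ contains $L$, and so $E'$. It therefore contains $\mt_2$, $\mt_1$, and $x=\vfi(x)+\psi(x)$ for all $x\in\mt_0$. Thus $D=U_f$.
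\end{proof}

We turn to the converse. The \emph{level set} of $f\in\mt^*$ is the set of all $f'$ such that $F(f')=F(f)$ for every $F\in Y(\mt)$. Call $f$ \emph{separated} if its level set equals $M.f$. By (A) and (B), this means precisely that $J(f)$ satisfies condition (ii) of Theorem~\ref{thm:main}. The property is preserved by automorphisms of $\mt$. It is also preserved by adding a character, since such a translation of $\mt^*$ commutes with $M$.

\begin{lemma}\label{lem:separated}
\textup{i)} A separated form is regular.

\textup{ii)} If $\gamma$ is a pivot, $c\ne0$, and $f=ce_\gamma^*+f_0$ is separated, then $f_0\in\mt_0^*$ is separated.
\end{lemma}

\begin{proof}
i) A level set is cut out by finitely many invariants. So it is a fiber of an $M$-invariant morphism from $\mt^*$ to an affine space. The local dimension of the fibers is upper semicontinuous, and it is at least $2s$ at each regular form. Hence it is at least $2s$ everywhere.

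ii) Let $f'_0$ lie in the level set of $f_0$. By \eqref{eq:equivariance}, each $F\in Y(\mt)$ defines an $M_0$-invariant function $F(ce_\gamma^*+\,\cdot\,)$ on $\mt_0^*$. So $ce_\gamma^*+f'_0$ lies in the level set of $f$, and equals $g\exp(y).f$ for some $g\in M_0$ and $y\in\mt_+$. Then
$$\exp(y).f=ce_\gamma^*+g^{-1}.f'_0.$$
Evaluating both sides at $u\in\mt_1$ gives $f([y,u])=0$. Hence $y\in\at\oplus\mt_2\subseteq\mt^f$. Thus $\exp(y).f=f$, and $f'_0=g.f_0$.
\end{proof}

\begin{proposition}\label{prop:pivot}
If $\mt$ is not abelian and $f$ is separated, then $f(e_\gamma)\ne0$ for some pivot $\gamma$.
\end{proposition}

\begin{proof}
Suppose that $f$ vanishes on $\zt(\mt)\cap[\mt,\mt]$. After subtracting a character, we may assume that $f$ vanishes on $\zt(\mt)$. Choose a pivot $\theta$ which is the highest root of a component, and use the grading defined by $\theta$. Then $\mt_2=\Cp e_\theta$. Since $[\nt,e_\theta]=0$, Lemma~\ref{lem:structure} (iii) shows that $\at\subseteq\zt(\mt)$. Thus $f$ vanishes on $\at\oplus\mt_2$.

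Put $f_t=f+te_\theta^*$ with $t\ne0$. The skew form of $f_t$ on $\mt_1$ has kernel $\at$. So there is $y\in\mt_1$ with $f_t([y,u])=f_t(u)$ for all $u\in\mt_1$. In other words,
\begin{equation}\label{eq:even}
\text{for }t\ne0,\text{ the orbit }M.f_t\text{ contains a form }\exp(y).f_t\text{ vanishing on }\mt_1.
\end{equation}

Let $\tau$ be the automorphism of $\mt$ acting on $\mt_i$ by $(-1)^i$. It permutes the coadjoint orbits and, by \eqref{eq:even}, fixes a point of $M.f_t$. Hence $F(\tau f_t)=F(f_t)$ for all $F\in Y(\mt)$ and $t\ne0$. Letting $t\to0$, we see that $\tau f$ lies in the level set of $f$. So $\tau f=g.f$ for some $g\in M$.

Let $\bar f$ be the restriction of $f$ to the ideal $\mt_+$. As $f(\mt_2)=0$, we get $g.\bar f=-\bar f$. But $g$ is unipotent, so $\bar f=0$. It follows that $\mt_+\subseteq\mt^f$. The algebra $\mt_+$ is not abelian, because $H(\theta)\ne\varnothing$. This contradicts (C) and Lemma~\ref{lem:separated} (i).
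\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$\mathrm{(i)}\Longrightarrow\mathrm{(ii)}$. Such an ideal $J'$ contains $J$, and $J$ is maximal.

$\mathrm{(ii)}\Longrightarrow\mathrm{(iii)}$. We show by induction on $\dim\mt$ that a separated form $f$ is $N$-conjugate to a form attached to a cascade. The latter form is regular by Lemma~\ref{lem:separated} (i), so it is a Kostant form.

If $\mt$ is abelian, every form is attached to the empty cascade. Otherwise, by Proposition~\ref{prop:pivot}, we can choose a pivot $\gamma$ of greatest height with $f(e_\gamma)\ne0$. All roots of $[\nt,e_\gamma]$ are pivots of greater height, so $f([\nt,e_\gamma])=0$. By Lemma~\ref{lem:forms} (ii), we may assume that $f=ce_\gamma^*+f_0$. By Lemma~\ref{lem:separated} (ii), $f_0$ is separated. By induction, an element of $\exp(\nt\cap\gt(\gamma))$ takes $f_0$ to a form attached to a cascade $\Cu_0$ of $\mt_0$. By \eqref{eq:equivariance}, the same element takes $f$ to a form attached to $(\gamma,\Cu_0)$.

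$\mathrm{(iii)}\Longrightarrow\mathrm{(iv)}$. Since $N$ acts on $U(\mt)$ by automorphisms, we may assume that $J=J(f)$. Let $p_i$, $q_i$ be the generators of $U_f$ given by Proposition~\ref{prop:local}. Write each $e_\alpha$, $\alpha\in\Psi$, as a polynomial in them with coefficients in $Z_f$. Take for $z\in Z(\mt)\setminus J$ a common denominator of these coefficients and of all $p_i$, $q_i$. The isomorphism $\Au_s\otimes Z_f\to U_f$ then maps $\Au_s\otimes Z(\mt)[z^{-1}]$ onto $U(\mt)[z^{-1}]$.

$\mathrm{(iv)}\Longrightarrow\mathrm{(i)}$. Let $J_c\subseteq J$ be the ideal generated by $J\cap Z(\mt)$. Modulo $J_c$, every central element is a scalar, and $z$ is a nonzero scalar. Hence
$$U(\mt)/J_c\cong U(\mt)[z^{-1}]/J_c[z^{-1}]\cong\Au_s.$$
This algebra is simple, so $J_c=J$.

It remains to prove uniqueness. The argument is the one behind the minimal orbit representatives of \cite{GMR}; compare also \cite{Pa1}. Let $\lambda$, $\lambda'$ be the restrictions to $[\mt,\mt]$ of two Kostant forms which give the same $J$ in (iii). Since $M\subseteq N$, they are $N$-conjugate. Suppose that $\lambda\ne\lambda'$, and let $\gamma$ be a root of greatest height with $\lambda(e_\gamma)\ne\lambda'(e_\gamma)$. By symmetry, we may assume that $\lambda(e_\gamma)\ne0$.

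Write $\lambda'=\exp(y).\lambda$ with $y\in\nt$. Let $\mathfrak i$ be the ideal of $\bt$ spanned by the root vectors of $[\mt,\mt]$ of height greater than $\hgt\gamma$. The unipotent element $\exp(y)$ fixes $\lambda|_{\mathfrak i}$, so $\lambda([y,\mathfrak i])=0$. As $[y,e_\gamma]\in\mathfrak i$, we obtain $\lambda'(e_\gamma)=\lambda(e_\gamma)-\lambda([y,e_\gamma])$. The last term is zero, because the support of $\lambda$ is strongly orthogonal and contains $\gamma$. This contradicts the choice of $\gamma$.
\end{proof}

\begin{remark}\label{rem:open}
Let $\Omega\subseteq\mt^*$ be the set of all $f$ for which $J(f)$ is centrally generated. It is nonempty by (iii) and open by (iv). By (ii), it is stable under automorphisms of $\mt$ and under adding characters. In particular, whether $J(f)$ is centrally generated depends only on $f|_{[\mt,\mt]}$. The roots of a cascade are linearly independent, so $T$ can rescale the values of a form at these roots arbitrarily. Hence the image of $\Omega$ in $[\mt,\mt]^*$ is the disjoint union of the $B$-orbits of the forms $\sum_{\gamma\in\Cu}e_\gamma^*$, where $\Cu$ runs over the cascades of weight $2s$, regarded as sets.
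\end{remark}

\section{Two special cases}\label{sect:special}

\sst{Nilradicals of parabolic subalgebras}
In this subsection $\mt$ is the nilradical of the Lie algebra $\pt$ of a parabolic subgroup $P\supseteq B$, and $\dt=[\mt,\mt]$. Because $P$ acts on $\mt$, the single cascade $\Bu(\mt)$ now suffices. We obtain a direct analogue of all three conditions of Theorem~\ref{thm:known}, which is the case $P=B$.

\begin{theorem}\label{thm:parabolic}
The elements $\sigma(\xi_\beta)$, $\beta\in\Bu(\mt)$, belong to $Z(\mt)$. For $f\in\mt^*$, the following are equivalent:
\begin{itemize}
\item[\textup{i)}] $J(f)$ is centrally generated;
\item[\textup{ii)}] for each $\beta\in\Bu(\mt)$, the $P$-submodule of $Z(\mt)$ generated by $\sigma(\xi_\beta)$ is not contained in $J(f)$;
\item[\textup{iii)}] $f$ is $P$-conjugate to a form attached to $\Bu(\mt)$;
\item[\textup{iv)}] the $P$-orbit of $f|_{\dt}$ is dense in $\dt^*$.
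\end{itemize}
\end{theorem}

\begin{proof}
By (E), the forms $\sum_{\beta\in\Bu(\mt)}t_\beta e_\beta^*$ with all $t_\beta\ne0$ lie in a dense $B$-orbit $O\subseteq\dt^*$. We first check that $\xi_\beta\in S(\dt)$ for $\beta\in\Bu(\mt)$, and that
\begin{equation}\label{eq:open}
O=\{\lambda\in\dt^*\mid\xi_\beta(\lambda)\ne0\text{ for all }\beta\in\Bu(\mt)\}.
\end{equation}

The algebra $S(\dt)^N$ is spanned by weight vectors, which by (E) are monomials in the $\xi_\beta$. Every factor in $S(\nt)$ of a nonzero element of $S(\dt)$ lies in $S(\dt)$. So $S(\dt)^N$ is generated by the $\xi_\beta$ which it contains. Since $\xi_\beta$ involves the variable $e_\beta$, each of them has $\beta\in\Bu(\mt)$.

By Rosenlicht's theorem for the unipotent group $N$, the number of these generators is the codimension of a generic $N$-orbit in $\dt^*$. Let $\zeta=\sum_{\beta\in\Bu}e_\beta^*\in\nt^*$. The space $\nt.\zeta$ has codimension $|\Bu|$ by (E), and it vanishes on all $e_\beta$ by strong orthogonality. So it is spanned by the $e_\alpha^*$ with $\alpha\notin\Bu$, and its image in $\dt^*$ has codimension $|\Bu(\mt)|$. Thus $S(\dt)^N$ is generated by all the $\xi_\beta$, $\beta\in\Bu(\mt)$. In particular, these $\xi_\beta$ lie in $Y(\mt)$.

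An orbit of a connected solvable group is affine. So the complement of $O$ is a union of hypersurfaces, each defined by a $B$-semi-invariant. A nonzero semi-invariant has no zeros on $O$. This gives \eqref{eq:open}.

$\mathrm{(i)}\Longrightarrow\mathrm{(iii)}$. We use induction on $\dim\mt$, the abelian case being trivial. The form $f$ is separated. By Proposition~\ref{prop:pivot}, it is nonzero on $W=\zt(\mt)\cap\dt\cap\gt'$ for some simple ideal $\gt'$ of $\gt$. The space $W$ is a module over the reductive group $P/M$. Its only $B$-stable line is $\Cp e_\theta$, where $\theta$ is the highest root of $\gt'$. Hence $W$ is simple and is spanned by $P.e_\theta$. After conjugating by $P$ we have $f(e_\theta)\ne0$.

By Lemmas~\ref{lem:forms} (ii) and~\ref{lem:separated} (ii), we may now assume that $f=ce_\theta^*+f_0$ with $f_0$ separated. The algebra $\mt_0$ is the nilradical of the parabolic subalgebra $\pt\cap\gt(\theta)$ of $\gt(\theta)$, and $\Bu(\mt)=\{\theta\}\cup\Bu(\mt_0)$. By Theorem~\ref{thm:main}, the inductive hypothesis applies to $f_0$, and \eqref{eq:equivariance} completes the step.

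$\mathrm{(iii)}\Longrightarrow\mathrm{(iv)}$. The restriction to $\dt$ of a form attached to $\Bu(\mt)$ lies in $O$.

$\mathrm{(iv)}\Longrightarrow\mathrm{(i)}$. By Remark~\ref{rem:open}, $\Omega$ is the preimage of a nonempty open $P$-stable subset of $\dt^*$. Such a subset contains the dense orbit.

$\mathrm{(ii)}\Longleftrightarrow\mathrm{(iv)}$. By (B), condition (ii) says that no $\xi_\beta$, $\beta\in\Bu(\mt)$, vanishes identically on $P.f$. This orbit is irreducible, so it is equivalent to require that their product does not vanish identically on it. By \eqref{eq:open}, this means that $P.(f|_{\dt})$ meets $O$, which is (iv).
\end{proof}

\sst{Type $A$}
By Lemma~\ref{lem:separated}, a centrally generated primitive ideal always comes from a regular form. In type $A$ the converse holds for every ad-nilpotent ideal. For $\mt=\nt$, the regular orbits in this type were described by Kirillov \cite{Ki}; see \cite{IV} for recent work on orbits of maximal dimension for classical groups over finite fields.

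\begin{theorem}\label{thm:A}
Let $\gt=\mathfrak{sl}_n(\Cp)$, let $\mt\subseteq\nt$ be any ideal of $\bt$, and let $f\in\mt^*$. Then $J(f)$ is centrally generated if and only if $f$ is regular. In particular, each coadjoint orbit of maximal dimension is a level set of the invariants.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:forms} (i), regularity passes from $ce_\gamma^*+f_0$ to $f_0$. The algebra $\gt(\gamma)$ is $\mathfrak{sl}_{n-2}(\Cp)$. So the induction which proves $\mathrm{(ii)}\Longrightarrow\mathrm{(iii)}$ in Theorem~\ref{thm:main} works for regular forms, provided that Proposition~\ref{prop:pivot} holds for them.

Suppose, then, that $\mt$ is not abelian and that a regular form $f$ vanishes at all pivots. As in the proof of Proposition~\ref{prop:pivot}, we may assume that $f(\zt(\mt))=0$, and we obtain \eqref{eq:even} for $\theta=\epsi_1-\epsi_n$. The matrix $h=\mathrm{diag}(1,0,\ldots,0,1)$ acts on $\mt$ by a derivation. This derivation is zero on $\mt_0\oplus\mt_2$ and has eigenvalues $\pm1$ on $\mt_1$. By \eqref{eq:even}, for $t\neq0$ the group $\exp(\Cp h)$ preserves $M.f_t$. Hence
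$$\dim(\mt.f_t+\Cp\,h.f_t)\le2s.$$

This is a closed condition, so it also holds at $t=0$. As $\dim\mt.f=2s$, we get $h.f=y.f$ for some $y\in\mt$. Let $y_0$ be the component of $y$ in $\mt_0$. Since $f(\mt_2)=0$, it follows that $f([h-y_0,\mt_1])=0$. On $\mt_1$, the operator $\ad h$ is invertible, while $\ad y_0$ is nilpotent and commutes with it. So $f(\mt_1)=0$. Then $\mt^f$ contains the non-abelian algebra $\mt_+$, contrary to (C).
\end{proof}

\begin{remark}
Theorem~\ref{thm:A} does not extend to all simply laced types. Let $\Phi=D_4$, with branch node $\alpha_2$, and let $\Psi=\Phi^+\setminus\{\alpha_2\}$. Then $\Bu(\mt)=\{\theta\}$ and $2s=|H(\theta)|=6$. Let $f$ be the sum of the three forms $e^*_{\alpha_2+\alpha_i+\alpha_j}$, where $i<j$ belong to $\{1,3,4\}$. Its skew form is supported on the span of the six vectors $e_{\alpha_i}$, $e_{\alpha_i+\alpha_2}$, $i\in\{1,3,4\}$, and is invariant under the subalgebra $\mathfrak{sl}_2(\Cp)$ corresponding to $\alpha_2$. So it is the tensor product of a symplectic form on $\Cp^2$ and a symmetric $3\times3$ matrix with zero diagonal and nonzero off-diagonal entries. Such a matrix is invertible, and hence $f$ is regular. But $f$ vanishes at both pivots, $\theta$ and $\theta-\alpha_2$. By Proposition~\ref{prop:pivot}, $J(f)$ is not centrally generated.
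\end{remark}

\end{document}
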